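\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title[Slenderness of $\aleph_1$-free groups]{A short proof that $\aleph_1$-free groups are slender}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\newcommand{\HEG}{\operatorname{HEG}}

\begin{document}

\begin{abstract}
We give a short proof of Corson's theorem that $\aleph_1$-free groups are n-slender, cm-slender and lcH-slender. A homomorphism violating any of these conditions yields a solution to a system of equations $y_n=h_n^7y_{n+1}^{q_n}$, and the cyclically reduced lengths of the $y_n$ then form a strictly decreasing sequence of natural numbers. The only facts used about free groups concern reduced words.
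\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{$\aleph_1$-free} if all of its countable subgroups are free. The notion goes back to Higman, who showed that such a group need not itself be free \cite{H1}. This note concerns the automatic continuity of homomorphisms into these groups.

In the terminology of \cite{CC}, a group $H$ is \emph{cm-slender} if $\ker(\phi)$ is open whenever $G$ is a completely metrizable topological group and $\phi:G\to H$ is an abstract homomorphism. It is \emph{lcH-slender} if the same holds whenever $G$ is locally compact Hausdorff. Eda's \emph{n-slender} groups \cite{Ed} satisfy the analogous condition for the Hawaiian earring group (see Definition \ref{nslender}). Free groups have all three properties, by work of Higman \cite{H2} and Dudley \cite{D}. We give a new proof of the following extension, which is the main theorem of Corson's paper \cite{C}.

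\begin{bigtheorem}[Corson]\label{main}
Every $\aleph_1$-free group is n-slender, cm-slender and lcH-slender.
\end{bigtheorem}

Khelif had earlier shown that no Polish group maps onto an uncountable $\aleph_1$-free group \cite{Kh}. Corson notes that Khelif's argument can be adapted to give cm-slenderness, and offers his own as seemingly simpler; we rely on his account of \cite{Kh}. The lcH-slender case now also follows from the classification of lcH-slender groups by Corson and Varghese \cite{CV}, which we do not use. We know of no later proof of the full theorem.

The classical argument for a free codomain starts from nontrivial images $h_n$ of small elements and solves the equations $y_n=h_ny_{n+1}^{k_n}$, where $k_n$ is chosen large compared with the word lengths of $h_0,\ldots,h_n$ (see \cite{H2}, \cite{D}, \cite{CC}). For an $\aleph_1$-free codomain the difficulty is one of timing. The $h_n$ and $y_n$ do generate a free group, but that group, and hence its word length, is known only after all the exponents have been chosen.

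The proof in \cite{C} overcomes this with Higman's basic subgroups and his chain condition \cite[Theorem 1]{H1}, in two stages. A first system of equations shows that a given finitely generated subgroup contains no nontrivial image of a sufficiently small element. A second system, $y_n=h_n^2y_{n+1}^2$, then produces a chain of subgroups which violates the chain condition. Each stage is carried out for each of the three kinds of domain.

We use instead a single system whose exponents do not refer to any length function.

\begin{bigtheorem}\label{system}
Let $H$ be an $\aleph_1$-free group. For each $h\in H\setminus\{1\}$ there is a largest integer $k(h)\geq 1$ such that $h$ is a $k(h)$-th power in $H$. Put $q(h)=7k(h)+2$. Then for every sequence $\{h_n\}_{n\in\omega}$ in $H\setminus\{1\}$ the system
\[
y_n=h_n^{7}\,y_{n+1}^{\,q(h_n)}\qquad(n\in\omega)
\]
has no solution in $H$.
\end{bigtheorem}

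The reason is that $y_{n+1}$ would have smaller cyclically reduced length than $y_n$, in \emph{any} basis of \emph{any} free subgroup containing the solution and the $h_n$. So it does not matter that this subgroup is found last. Basic subgroups, free factors, retractions and the chain condition are not needed, and the two stages become one.

Solving nested equations in the domain is the method of Higman and Dudley, and equations with powers on both factors appear in \cite{C}, where the resulting group is traced to \cite{H2}. The cancellation argument in Lemma \ref{length} is of the kind introduced by Lyndon and Sch\"utzenberger \cite{LS}, and its last step is the easy form of the periodicity theorem of Fine and Wilf \cite{FW}. What we believe to be new is the use of such an estimate to obtain a descent valid in all bases at once. We have not tried to optimize the exponent $7$, and we do not treat the results of \cite{C} on abelian groups.

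Theorem \ref{system} is proved in Section \ref{equations}, and Theorem \ref{main} is deduced from it in Section \ref{continuity}.

\section{Equations in $\aleph_1$-free groups}\label{equations}

We first recall some notation. Let $F$ be a free group with a fixed basis. We identify elements of $F$ with reduced words and write $|g|$ for the length of $g$. Each $g\neq 1$ is uniquely a reduced word $uau^{-1}$ with $a$ nonempty and cyclically reduced. The \emph{cyclically reduced length} of $g$ is $\|g\|=|a|$, and we set $\|1\|=0$. This is the least length of a conjugate of $g$.

For $n\geq 1$ the reduced word for $g^n$ is $ua^nu^{-1}$. Consequently $\|g^n\|=|n|\,\|g\|$ for all $n\in\mathbb{Z}$, and square roots in $F$ are unique. It follows that no nontrivial element is conjugate to its inverse: if $f^{-1}gf=g^{-1}$ then $(fg)^2=f^2$, so $fg=f$ and $g=1$.

\begin{lemma}\label{length}
If $x,y\in F$ do not commute and $p,q\geq 7$, then
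\[
\|x^{-p}y^q\|>\max\{\|x\|,\|y\|\}.
\]
\end{lemma}

\begin{proof}
Let $M=\max\{\|x\|,\|y\|\}$ and suppose that $\|x^{-p}y^q\|\leq M$. After conjugating $x$ and $y$ by the same element we may assume that $|x^{-p}y^q|\leq M$. Write $x=uau^{-1}$ and $y=vbv^{-1}$ as above. Exchanging $(x,p)$ with $(y,q)$ only inverts $x^{-p}y^q$, so we may also assume that $|v|\leq|u|$.

Let $Z$ be the longest common prefix of the reduced words $ua^pu^{-1}$ and $vb^qv^{-1}$. Since $|x^{-p}y^q|\leq M$, it omits at most $M$ letters of each. One of the two words has length at least $2|v|+7M$, so $|Z|\geq 2|v|+6M$. In particular $v$ is a prefix of $u$, say $u=vc$. Delete $|v|$ letters from each end of $Z$ and call the result $R$. Then $|R|\geq 6M$, and
\begin{center}
$R$ is a prefix of $b^q$, and a prefix of $ca^pc^{-1}$ omitting at most $M$ letters.
\end{center}

Suppose first that $|c|\geq 2M$. Then $R$ contains all of $c$ and the first $M$ letters of $c^{-1}$. If $e$ is the suffix of $c$ of length $|b|$, it follows that both $e$ and $e^{-1}$ are subwords of $b^q$. Having length $|b|$, both are cyclic permutations of $b$. Thus $e\neq 1$ is conjugate to its inverse, which is impossible.

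Suppose now that $|c|<2M$. Then $R$ contains at least $|R|-2|c|>2M$ letters of $a^p$. So $R$ begins with $cs$, where $s$ is the prefix of $a^p$ of length $|a|+|b|$. As $cs$ is a prefix of $b^q$, the element $b'=c^{-1}bc$ is a cyclic permutation of $b$, and $s$ is also a prefix of a power of $b'$. Hence $s$ begins with $b'$ and has period $|a|$, which gives $s=ab'$. Symmetrically $s=b'a$. Therefore $a=u^{-1}xu$ commutes with $b'=u^{-1}yu$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
Let $h\in H\setminus\{1\}$, and choose one $k$-th root of $h$ for each $k\geq 1$ for which there is one. These roots generate a countable, hence free, subgroup. With respect to a basis of that subgroup, $h=t^k$ implies $k\leq k\|t\|=\|h\|$. So $k(h)$ exists.

Suppose that $\{y_n\}_{n\in\omega}$ is a solution of the system. The $h_n$ and $y_n$ generate a countable, hence free, group $F$. Fix a basis of $F$. We show that $\|y_n\|>\|y_{n+1}\|$ for all $n$, which is absurd. Write $h=h_n$, $y=y_{n+1}$ and $q=q(h)$, so that $y_n=h^7y^q$.

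If $h$ and $y$ do not commute, then $\|h^7y^q\|>\|y\|$ by Lemma \ref{length} with $x=h^{-1}$.

If they commute, then $\langle h,y\rangle$ is both free and abelian, hence cyclic. Choose a generator $t$ with $h=t^i$ and $i\geq 1$, and write $y=t^j$. Then $i\leq k(h)$. We have $|7i+qj|>|j|$: this is clear for $j\geq 0$, and for $j<0$ it holds because $q|j|-7i\geq (q-7k(h))|j|=2|j|$. Thus
\[
\|h^7y^q\|=|7i+qj|\,\|t\|>|j|\,\|t\|=\|y\|.\qedhere
\]
\end{proof}

\section{Automatic continuity}\label{continuity}

We recall the description of the Hawaiian earring group by infinite words (see \cite{Ed} or \cite{C}). A \emph{word} is now a function from a totally ordered set to the alphabet $\{a_n^{\pm1}\}_{n\in\omega}$ which takes each value only finitely often, considered up to order isomorphism. Let $p_m(W)$ be the finite word obtained from $W$ by keeping only the letters $a_0^{\pm1},\ldots,a_m^{\pm1}$. Call $W$ and $U$ equivalent if $p_m(W)$ and $p_m(U)$ are equal in the free group on $a_0,\ldots,a_m$ for every $m$. The equivalence classes $[W]$ form the group $\HEG$ under concatenation, and $p_m$ induces a retraction of $\HEG$ onto that free group. Let $\HEG^m$ be the subgroup of classes of words in which none of $a_0^{\pm1},\ldots,a_m^{\pm1}$ occurs.

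\begin{definition}\label{nslender}
A group $H$ is \emph{n-slender} if each homomorphism $\phi:\HEG\to H$ satisfies $\phi=\phi\circ p_m$ for some $m\in\omega$.
\end{definition}

Any word is a finite concatenation of letters from $a_0^{\pm1},\ldots,a_m^{\pm1}$ and words avoiding those letters. Hence $\phi=\phi\circ p_m$ as soon as $\phi$ is trivial on $\HEG^m$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be $\aleph_1$-free, and suppose that $\phi:G\to H$ witnesses the failure of one of the three properties. We shall find $g_n\in G\setminus\ker(\phi)$ and $x_n\in G$ such that
\begin{equation}\label{lift}
x_n=g_n^7\,x_{n+1}^{\,q_n}\quad\text{for all }n\in\omega,\qquad\text{where } q_n=q(\phi(g_n)).
\end{equation}
Applying $\phi$ then contradicts Theorem \ref{system}.

Suppose first that $G=\HEG$, so that $\phi$ is nontrivial on every $\HEG^m$. Choose a word $W_m$ avoiding $a_0^{\pm1},\ldots,a_m^{\pm1}$ with $g_m=[W_m]\notin\ker(\phi)$. We take $x_n=[U_n]$, where
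\[
U_n=W_n^7\bigl(W_{n+1}^7\bigl(W_{n+2}^7(\cdots)^{q_{n+2}}\bigr)^{q_{n+1}}\bigr)^{q_n}.
\]
To be precise, consider the finite sequences $(i_n,\ldots,i_{m-1})$ with $m\geq n$ and $1\leq i_j\leq q_j$. Order them lexicographically, with each sequence preceding its extensions. Replace each $(i_n,\ldots,i_{m-1})$ by a copy of $W_m^7$, and let $U_n$ be the concatenation. Each $W_m$ is used finitely often and each letter occurs in only finitely many $W_m$, so $U_n$ is a word. By construction $U_n=W_n^7U_{n+1}^{q_n}$, which gives \eqref{lift}.

Now suppose that $G$ is completely metrizable or locally compact Hausdorff, and that $\ker(\phi)$ is not open. Then $\ker(\phi)$ contains no neighborhood of $1$. We choose the $g_n$ together with closed neighborhoods $V_0\supseteq V_1\supseteq\cdots$ of $1$. In the metrizable case fix a compatible complete metric and let $V_0=G$. In the locally compact case let $V_0$ be compact.

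Given $V_n$, pick $g_n\notin\ker(\phi)$ so near $1$ that $g_n^7$ lies in the interior of $V_n$. The map $f_n(x)=g_n^7x^{q_n}$ is continuous and sends $1$ to $g_n^7$, so there is a closed neighborhood $V_{n+1}\subseteq V_n$ of $1$ with $f_n(V_{n+1})\subseteq V_n$. In the metrizable case we take $V_{n+1}$ so small that, in addition,
\begin{equation}\label{diam}
\operatorname{diam}\bigl(f_i\circ\cdots\circ f_n(V_{n+1})\bigr)\leq 2^{-n}\quad\text{for all }i\leq n.
\end{equation}

The sets
\[
C_n=\Bigl\{(x_i)_{i\in\omega}\in\prod_{i\in\omega}V_i \Bigm| x_i=f_i(x_{i+1})\text{ for all }i\leq n\Bigr\}
\]
are closed in $G^\omega$ and decrease with $n$. Each $C_n$ contains a point $c_n$, obtained by setting $x_i=1$ for $i>n$ and then defining $x_n,\ldots,x_0$ in turn by the equations. In the locally compact case $\prod_{i\in\omega}V_i$ is compact, so the $C_n$ have a common point. In the metrizable case \eqref{diam} shows that $\{c_n\}_{n\in\omega}$ is Cauchy in each coordinate, and its limit is a common point of the $C_n$. In either case the common point satisfies \eqref{lift}.
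\end{proof}

\end{document}
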